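\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
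\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\CT}{CT}
\newcommand{\dhyp}{d_{\mathrm{hyp}}}
\newcommand{\Eell}{E^{\mathrm{ell}}}
\newcommand{\Ehyp}{E^{\mathrm{hyp}}}
\newcommand{\Epar}{E^{\mathrm{par}}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

\begin{document}

\title{Theta lifts and Kronecker limit formulas for parabolic, hyperbolic and elliptic Eisenstein series via constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Pippich, Schwagenscheidt and V\"olz proved that averages of the parabolic, hyperbolic and elliptic Eisenstein series of squarefree level are regularized theta lifts of Selberg's Poincar\'e series. They continued these lifts meromorphically and derived Kronecker limit formulas at $s=0$. We give a shorter and more elementary proof of these results. The lift is a sum over binary quadratic forms, and its constant terms at the cusps are elementary. After these are subtracted, a single compact operator gives the continuation, and the maximum principle gives the expansion at $s=0$. The proof uses no spectral expansions, Kloosterman sums, harmonic Maass forms or Borcherds products.
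\end{abstract}

\maketitle

\section{Introduction}

Fix a squarefree positive integer $N$. A cusp $p$ of $\Gamma_0(N)$ with scaling matrix $\sigma_p$, an oriented geodesic $c$ in $\H$, and a point $w\in\H$ each give rise to a non-holomorphic Eisenstein series. For $\Re(s)>1$ these are
\begin{align*}
\Epar_p(z,s)&=\sum_{M\in\Gamma_0(N)_p\backslash\Gamma_0(N)}\Im(\sigma_p^{-1}Mz)^s,\\
\Ehyp_c(z,s)&=\sum_{M\in\Gamma_0(N)_c\backslash\Gamma_0(N)}\cosh(\dhyp(Mz,c))^{-s},\\
\Eell_w(z,s)&=\sum_{M\in\Gamma_0(N)_w\backslash\Gamma_0(N)}\sinh(\dhyp(Mz,w))^{-s},
\end{align*}
where subscripts on $\Gamma_0(N)$ denote stabilizers. The first series is classical. The second was continued in $s$, for closed geodesics, by Jorgenson, Kramer and von Pippich \cite{JKvP}. The third was continued by von Pippich \cite{vP}, who also found its Kronecker limit formula. Both works rest on spectral expansions, and an approach through the wave kernel is given in \cite{JvPS}. Von Pippich, Schwagenscheidt and V\"olz \cite{PSV} treated averages of all three series at once, including the case of infinite geodesics, by writing them as theta lifts (see also \cite{Voelz}). The purpose of this note is to give a simpler proof of their results, which we now state.

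Let $\beta\in\Z/2N\Z$ and $D\in\Z$ with $D\equiv\beta^2 \pmod{4N}$. We write $\calQ_{\beta,D}$ for the set of integral binary quadratic forms $Q=[a,b,c]$ with $b^2-4ac=D$, $N\mid a$ and $b\equiv\beta\pmod{2N}$. For $D>0$ such a form defines the geodesic $c_Q$ with equation $a|z|^2+b\Re(z)+c=0$, and for $D<0$ it has a root $z_Q\in\H$. Let $H_{\beta,D}$ be the set of these roots, which is empty for $D\geq0$. The averaged Eisenstein series is
\[
\calE_{\beta,D}(z,s)=\begin{dcases}
\sum_{Q\in\calQ_{\beta,D}/\Gamma_0(N)}\Ehyp_{c_Q}(z,s),&\text{if $D>0$},\\
\sum_{p\in\Gamma_0(N)\backslash\mathbb{P}^1(\Q)}\Epar_p(z,s),&\text{if $D=0$},\\
\sum_{Q\in\calQ_{\beta,D}/\Gamma_0(N)}\Eell_{z_Q}(z,s),&\text{if $D<0$}.
\end{dcases}
\]
Let $P_{\beta,D}(\tau,s)$ be Selberg's vector valued Poincar\'e series of weight $1/2$, and let $\Phi$ be Borcherds' regularized theta lift; the definitions are recalled in Section \ref{sec lift def}. The main result is Theorem 1.2 of \cite{PSV}. It is stated there for $\Re(s)>1$, and we state it on the half-plane of absolute convergence of $P_{\beta,D}$.

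\begin{theorem}\label{thm main}
For $\Re(s)>3/4$ the lift $\Phi(z,P_{\beta,D}(\,\cdot\,,s))$ exists, is real analytic in $z\in\H\setminus H_{\beta,D}$ and holomorphic in $s$, and satisfies
\[
\Phi(z,P_{\beta,D}(\,\cdot\,,s))=\begin{dcases}
\frac{2\Gamma(s)}{(\pi|D|/N)^s}\,\calE_{\beta,D}(z,2s),&\text{if $D\neq0$},\\
4N^s\zeta^*(2s)\,\calE_{\beta,D}(z,2s),&\text{if $D=0$},
\end{dcases}
\]
where $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. It extends meromorphically in $s$ to $\C$. At $s=0$ it is holomorphic if $D\neq0$, and it has a simple pole if $D=0$.
\end{theorem}

The identity comes from an unfolding, and the difficulty lies in the last two assertions. In \cite{PSV} they are deduced from the continuation of $P_{\beta,D}(\tau,s)$. This takes spectral expansions in weights $1/2$ and $3/2$, the continuation of Kloosterman zeta functions, growth estimates for them after Goldfeld, Sarnak and Pribitkin, and uniform bounds for Whittaker functions. We unfold first and work only with the resulting scalar series
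\begin{equation}\label{eq F}
F_{\beta,D}(z,s)=\sum_{Q\in\calQ_{\beta,D}\setminus\{0\}}\left(\frac{\Im(z)}{|Q(z,1)|}\right)^{s}.
\end{equation}
The argument has three steps, which are the same for all $D$.
\begin{enumerate}
\item The constant terms of $F_{\beta,D}$ are built from beta integrals and one Euler product, so they continue to $\C$. Apart from an explicit contribution of the forms with $a=0$, they are the same at all cusps.
\item A differential equation relates the values of $F_{\beta,D}$ at $s$ and $s+2$. After the constant terms are subtracted, it becomes a Fredholm equation in a space of continuous functions. Solving it moves the domain of definition two units to the left.
\item By the same equation, the leading Laurent coefficient at $s=0$ is harmonic. By step (1), a polar coefficient would grow at the same rate in every cusp, and the maximum principle rules this out.
\end{enumerate}

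The last step shows that
\begin{equation}\label{eq Laurent}
\calE_{\beta,D}(z,s)=\delta+\calK(z)\cdot s+O(s^2),
\end{equation}
where $\delta=1$ for $D=0$ and $\delta=0$ otherwise. It also characterizes $\calK$, so the Kronecker limit formulas of \cite[Theorems 5.2, 5.5 and 5.8]{PSV} reduce to comparing two functions at the cusps. This replaces the theory of Borcherds products, the description of the modular forms of weight $1/2$, and the computation of Weyl vectors. Below, $\eta$ is Dedekind's function, $\Delta=\eta^{24}$, $\sigma_k(N)=\sum_{m\mid N}m^k$, and $\mu$ and $\varphi$ are the functions of M\"obius and Euler.

\begin{theorem}\label{thm par}
For $D=0$ the expansion \eqref{eq Laurent} holds with
\[
\calK(z)=\frac1{\sigma_0(N)}\sum_{m\mid N}\log\left(|\Delta(mz)|^{1/6}\Im(z)\right).
\]
\end{theorem}

For $m\mid N$ let $w_m\beta\in\Z/2N\Z$ be the class congruent to $-\beta$ modulo $2m$ and to $\beta$ modulo $2N/m$.

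\begin{theorem}\label{thm hyp}
Let $D>0$. If $D$ is not a square, then \eqref{eq Laurent} holds with $\calK=0$. If $D=n^2$ with $n>0$, put $N'=N/(n,N)$ and choose $f\mid N$ with $w_fn=\beta$. Then \eqref{eq Laurent} holds with
\[
\calK(z)=\sum_{\substack{d\mid N',\ d>1\\ \mu(d)=1}}\frac{24n\,\mu((f,d))}{\sigma_0(N')\sigma_1(N/d)\varphi(d)}\log\prod_{m\mid N}|\eta(mz)|^{\mu((m,d))},
\]
and this function vanishes identically if and only if $N'$ is $1$ or a prime.
\end{theorem}

\begin{theorem}\label{thm ell}
Let $D<0$, and put $H_N(\beta,D)=\sum_{Q\in\calQ_{\beta,D}/\Gamma_0(N)}2/|\Gamma_0(N)_Q|$. Then \eqref{eq Laurent} holds with $\calK=-\log|\Psi|$, where $\Psi$ is the unique weakly holomorphic modular form of weight $0$ for $\Gamma_0(N)$, with some unitary character, such that:
\begin{enumerate}
\item its zeros in $\H$ are the points of $H_{\beta,D}$, and they are double if $\beta=-\beta$ and simple otherwise;
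\item its order in the local parameter at each cusp is $-H_N(\beta,D)/\sigma_0(N)$;
\item its leading Fourier coefficient at $\infty$ is $1$.
\end{enumerate}
\end{theorem}

In \cite{PSV} the order at a cusp is divided by the width of the cusp; otherwise the statements agree. The continuation of $P_{\beta,D}(\tau,s)$ to all of $\C$ and the Borcherds product of $P_{\beta,D}(\tau,0)$ are the tools of the original proof. They have interest of their own, but we neither use nor reprove the results on them.

The individual devices below are not new. The unfolding is essentially that of \cite{PSV}, which follows Bruinier \cite{Bru}. The differential equation is known for both the hyperbolic and the elliptic series, see \cite{JKvP,vP}. Continuing a Poincar\'e series through such a shifted equation goes back to Selberg \cite{Sel} and Goldfeld and Sarnak \cite{GS}. Removing constant terms to gain compactness is familiar from the work of Selberg, Lax and Phillips, and Colin de Verdi\`ere \cite{CdV} on parabolic Eisenstein series, and Bernstein and Lapid \cite{BL} continue those series using only Fredholm theory. The Euler product is a standard one, see \cite{Zag,GKZ}, and Mono \cite{Mono} computes Fourier expansions of related sums of weight $k\geq2$. What we add is the combination of these devices for the series \eqref{eq F}, and the observation that the agreement of its constant terms determines its behaviour at $s=0$.

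Besides textbook facts on $\Gamma_0(N)$ and on harmonic functions, the proofs of the four theorems use the transformation laws of the Siegel theta function and of $\eta$, the continuation of Dirichlet $L$-functions, and the Riesz--Schauder theorem. No continuation of an Eisenstein series and no case of the Kronecker limit formula is assumed.

Section \ref{sec prelim} fixes notation and treats $F_{\beta,D}$ in its region of convergence. Section \ref{sec cont} carries out the three steps. We prove Theorem \ref{thm main} in Section \ref{sec lifts}, and the limit formulas in Section \ref{sec KLF}.

\section{Preliminaries}\label{sec prelim}

We write $z=x+iy$, $\tau=u+iv$, $\sigma=\Re(s)$, $e(z)=e^{2\pi iz}$ and $\Delta_0=-y^2(\partial_x^2+\partial_y^2)$. The symbol $o(1)$ refers to $y\to\infty$, uniformly in $x$. Estimates involving $s$ are locally uniform in $s$.

\subsection{The modular curve $\Gamma_0(N)\backslash\H$}

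The positive divisors of $N$ form a group under $l\star m=lm/(l,m)^2$. For each $m\mid N$ we fix an Atkin--Lehner matrix
\[
W_m=\frac1{\sqrt m}\pmat{mn_1&n_2\\Nn_3&mn_4},\qquad n_i\in\Z,\quad mn_1n_4-\tfrac Nm n_2n_3=1,
\]
with $W_1=1$. These matrices normalize $\Gamma_0(N)$, and $W_lW_m\in W_{l\star m}\Gamma_0(N)$. As $N$ is squarefree, the points $W_m\infty$ represent each cusp exactly once, and $W_m$ is a scaling matrix for $W_m\infty$. The maps $z\mapsto W_mz$ embed the cylinder $\{y>1\}/\Z$ as disjoint neighbourhoods of the cusps in $Y=\Gamma_0(N)\backslash\H$. Cutting them off at any height leaves a compact set. The constant terms of a function $h$ on $Y$ are the integrals $\int_0^1h(W_mz)\,dx$.

\begin{lemma}\label{lem max}
Let $h$ be a $\Gamma_0(N)$-invariant harmonic function on $\H$. Suppose that $h(W_mz)=\alpha y+o(1)$ for all $m\mid N$, with $\alpha\in\C$ independent of $m$. Then $h=0$ and $\alpha=0$.
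\end{lemma}

\begin{proof}
We may assume that $h$ and $\alpha$ are real. Then $h$ has the same limit $-\infty$, $0$ or $+\infty$ at all cusps, so it attains a maximum or a minimum. Hence it is constant, and the hypothesis forces $\alpha=0$ and $h=0$.
\end{proof}

\subsection{Sums over binary quadratic forms}

For a real form $Q=[a,b,c]$ of discriminant $D$ put $Q_z=(a|z|^2+bx+c)/y$. Direct calculation gives $(Q\circ M)_z=Q_{Mz}$ for $M\in\SL_2(\R)$, and
\begin{equation}\label{eq Qz}
Q_z^2+D=\frac{|Q(z,1)|^2}{y^2}=y^2\left((\partial_xQ_z)^2+(\partial_yQ_z)^2\right),\qquad \Delta_0Q_z=-2Q_z.
\end{equation}
So the terms of $F=F_{\beta,D}$ are $k_s(Q_z)$, where $k_s(t)=(t^2+D)^{-s/2}$.

The group $\Gamma_0(N)$ preserves $\calQ_{\beta,D}$. For $Q\in\calQ_{\beta,D}$ the form $Q\circ W_m$ is integral, its first coefficient is divisible by $N$, and its middle coefficient is congruent to $b(mn_1n_4+\frac Nmn_2n_3)\equiv w_m\beta$ modulo $2N$. Therefore
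\begin{equation}\label{eq AL}
\calQ_{\beta,D}\circ W_m=\calQ_{w_m\beta,D},\qquad F_{\beta,D}(W_mz,s)=F_{w_m\beta,D}(z,s),
\end{equation}
and $w_lw_m=w_{l\star m}$. Note also that $D=0$ forces $\beta=0$.

For a positive multiple $a$ of $N$, let $r(a)$ be the number of $b$ modulo $2a$ with $b\equiv\beta\pmod{2N}$ and $b^2\equiv D\pmod{4a}$. We put $Z(s)=\sum_a r(a)a^{-s}$.

\begin{lemma}\label{lem Z}
The series $Z(s)$ converges for $\sigma>1$ and extends meromorphically to $\C$. It does not change when $\beta$ is replaced by $w_m\beta$.
\end{lemma}

\begin{proof}
Write $a=a_1a_2$, where $a_1$ collects the prime powers in $a$ that are not coprime to $m$. Then $m\mid a_1$ and $\frac Nm\mid a_2$. Define $b'$ modulo $2a$ by $b'\equiv-b\pmod{2a_1}$ and $b'\equiv b\pmod{2a_2}$. The involution $b\mapsto b'$ preserves $b^2$ modulo $4a$ and induces $w_m$ modulo $2N$. This proves the last claim.

Represent $\beta$ by an integer, taking $0$ if $D=0$. Substituting $b=\beta+2Nk$, we see that $r(Na')$ is the number of roots modulo $a'$ of $q(k)=Nk^2+\beta k+(\beta^2-D)/4N$. Hence $N^sZ(s)$ is an Euler product.

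Let $D\neq0$. For $p\nmid2ND$ there are $1+(\frac Dp)$ roots modulo each $p^j$ with $j\geq 1$, which gives the Euler factor of $\zeta(s)L(s,(\frac D\cdot))/\zeta(2s)$. For any $p$ and $j>v_p(D)$, the identity $q'(k)^2=D+4Nq(k)$ shows that $v_p(q'(k))=v_p(D)/2$ at every root modulo $p^j$. By Hensel's lemma these roots are the classes congruent modulo $p^{j-v_p(D)/2}$ to a root in $\Z_p$. Their number is constant for large $j$. So the finitely many remaining factors converge for $\sigma>0$ and are rational in $p^{-s}$.

For $D=0$ there are $p^{\lfloor j/2\rfloor}$ roots modulo $p^j$ if $p\nmid N$, and $p^{\lceil j/2\rceil}$ if $p\mid N$. The product is then
\[
\frac{\zeta(s)\zeta(2s-1)}{\zeta(2s)}\prod_{p\mid N}\frac{1+p^{1-s}}{1+p^{-s}}.\qedhere
\]
\end{proof}

We will use the beta integral
\[
B(s)=\int_\R(1+x^2)^{-s}dx=\frac{\sqrt\pi\,\Gamma(s-1/2)}{\Gamma(s)},
\]
whose continuation satisfies $B(s)=-2\pi s+O(s^2)$. For $m\mid N$ we define
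\begin{equation}\label{eq U}
U_m(y,s)=\begin{cases}
2\zeta(s)y^s,&\text{if $D=0$},\\
\nu_m\,n^{1-s}B(s/2)\,y,&\text{if $D=n^2$ with $n>0$},\\
0,&\text{otherwise},
\end{cases}
\end{equation}
where $\nu_m$ is the number of $b\in\{n,-n\}$ with $b\equiv w_m\beta\pmod{2N}$. Finally, we put $y_0=|D|+2$, and for a function $h(z,s)$ we put
\[
\calD h(z,s)=\big(\Delta_0-s(1-s)\big)h(z,s)-Ds^2h(z,s+2).
\]

\begin{lemma}\label{lem F}
Let $\sigma>1$.
\begin{enumerate}
\item Near any point of $\H$, after omission of the at most two terms that are singular there, the series $F$ converges absolutely and uniformly to a function that is real analytic in $z$ and holomorphic in $s$.
\item We have $F(W_mz,s)=U_m(y,s)+o(1)$.
\item We have $\calD F=0$ on $\H\setminus H_{\beta,D}$, and the same holds for each term of $F$.
\item We have $F=|D|^{-s/2}\calE_{\beta,D}$ if $D\neq0$, and $F=2\zeta(s)\calE_{\beta,D}$ if $D=0$.
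\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2), using \eqref{eq AL}. For $a\neq0$ we have
\begin{equation}\label{eq square}
Q(z,1)=a\left(\Big(z+\frac b{2a}\Big)^2-\frac D{4a^2}\right),
\end{equation}
so $|Q(z,1)|\geq\frac34|a||z+b/2a|^2$ for $y\geq y_0$. Summing first over each class of $b$ modulo $2a$, we find that the absolute values of the terms with $a\neq 0$ add up to $O(Z(\sigma)y^{1-\sigma})$. Terms with $a=0$ occur only if $D=b^2$. For $D=0$ they give $2\zeta(s)y^s$. For $D=n^2>0$ each of the $\nu_m$ values of $b$ gives
\begin{equation}\label{eq Poisson}
\sum_{c\in\Z}k_s\Big(\frac{bx+c}y\Big)=y\int_\R k_s(t)\,dt+O(1/y)=n^{1-s}B(s/2)\,y+O(1/y)
\end{equation}
by Poisson summation, since $k_s''$ is integrable. This proves (2), and absolute convergence for $y\geq y_0$.

For fixed $z$, the expression $Q_z^2+|Q(z,1)|^2/y^2$ is a positive definite quadratic form in $(a,b,c)$, and on $\calQ_{\beta,D}$ it equals $2Q_z^2+D$. Hence $|Q_z|\asymp\|Q\|$ for all but finitely many $Q$, where $\|\cdot\|$ is the Euclidean norm. Taking $y\geq y_0$ we see that $\sum_{Q\neq0}\|Q\|^{-\sigma}$ converges. Moreover, $Q_z$ is linear in $Q$, with coefficients analytic in $(x,y)$. So on a small complex neighbourhood of any given point $(x,y)$, all but finitely many of the numbers $Q_z^2+D$ lie in the right half-plane and have size $\asymp\|Q\|^2$. The corresponding terms are holomorphic there and are $O(\|Q\|^{-\sigma})$. This proves (1) and allows termwise differentiation.

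By \eqref{eq Qz}, the function $\Delta_0k_s(Q_z)$ is the value at $t=Q_z$ of
\[
-\big((t^2+D)k_s'(t)\big)'=s(1-s)k_s(t)+Ds^2k_{s+2}(t),
\]
which gives (3).

The quantity $Q_z^2+D$ equals $D\cosh^2(\dhyp(z,c_Q))$ if $D>0$, and $|D|\sinh^2(\dhyp(z,z_Q))$ if $D<0$. By equivariance it is enough to check this for multiples of $[0,1,0]$ and $[1,0,1]$, where it is immediate. The stabilizer of $Q$ is that of the oriented geodesic $c_Q$, or of $z_Q$, so splitting $\calQ_{\beta,D}$ into orbits gives (4) for $D\neq0$. For $D=0$ we sort the forms by their root in $\mathbb{P}^1(\Q)$. Those with root $\infty$ contribute $2\zeta(s)y^s$. By \eqref{eq AL}, those with root $M^{-1}W_m\infty$, where $M\in\Gamma_0(N)$, contribute $2\zeta(s)\Im(W_m^{-1}Mz)^s$.
\end{proof}

\subsection{The regularized theta lift}\label{sec lift def}

The metaplectic group $\Mp_2(\Z)$ consists of the pairs $(M,\phi)$ with $M=\smat{a&b\\c&d}\in\SL_2(\Z)$ and $\phi$ a holomorphic square root of $c\tau+d$. Let $\e_\gamma$ be the standard orthonormal basis of $\C[\Z/2N\Z]$, with inner product antilinear in the second variable, and let $T=\smat{1&1\\0&1}$. The Weil representation is the unitary representation given by
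\[
\rho(T,1)\e_\gamma=e(\gamma^2/4N)\e_\gamma,\qquad
\rho\left(\smat{0&-1\\1&0},\sqrt\tau\right)\e_\gamma=\frac{e(-1/8)}{\sqrt{2N}}\sum_{\gamma'}e(-\gamma\gamma'/2N)\e_{\gamma'}.
\]
With $h|(M,\phi)=\phi(\tau)^{-1}\rho(M,\phi)^{-1}h(M\tau)$, Selberg's Poincar\'e series is
\[
P_{\beta,D}(\tau,s)=\frac12\sum_{(M,\phi)\in\langle(T,1)\rangle\backslash\Mp_2(\Z)}\big(v^se(D\tau/4N)\e_\beta\big)\big|(M,\phi),\qquad\sigma>3/4.
\]

The integral forms with $N\mid a$ and $2N\mid b$ make up an even lattice of signature $(2,1)$ for the norm $(b^2-4ac)/4N$. This is the lattice used in \cite{PSV}. The projection of $Q$ to the negative line attached to $z$ has norm $-Q_z^2/4N$, so the Siegel theta function is
\[
\Theta(\tau,z)=v^{1/2}\sum_{\substack{Q=[a,b,c]\in\Z^3\\N\mid a}}e\Big(\frac{b^2-4ac}{4N}\,\tau\Big)\exp\Big(-\frac{\pi vQ_z^2}N\Big)\,\e_b.
\]
As a function of $\tau$ it satisfies $\Theta|(M,\phi)=\Theta$ for all $(M,\phi)\in\Mp_2(\Z)$, by \cite[Theorem 4.1]{Bor}. Let $\calF$ be the standard fundamental domain for $\SL_2(\Z)$, and let $\calF_V$ be its part with $v\leq V$. The lift of an invariant function $P$ is
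\[
\Phi(z,P)=\CT_{t=0}\left[\lim_{V\to\infty}\int_{\calF_V}\langle P(\tau),\Theta(\tau,z)\rangle v^{1/2-t}\frac{du\,dv}{v^2}\right].
\]
Here the bracket is continued meromorphically from large $\Re(t)$, and $\CT_{t=0}$ takes the constant term of its Laurent expansion at $t=0$.

\section{Meromorphic continuation}\label{sec cont}

In this section we continue $F$ to $\C$ and study it at $s=0$. We fix a smooth function $\chi$ on $\R$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\subsection{The constant terms}

For $y\geq y_0$ and $\sigma>1$ let $C_m(y,s)=\int_0^1F(W_mz,s)\,dx$.

\begin{proposition}\label{prop const}
There are meromorphic functions $A_j$ on $\C$, independent of $m$, such that
\begin{equation}\label{eq const}
C_m(y,s)=U_m(y,s)+\sum_{j\geq0}A_j(s)\,y^{1-s-2j}.
\end{equation}
For $j\geq1$ the function $A_j$ is holomorphic on $\sigma>1/2-j$, and $A_j(s)=O((|D|/2)^j)$ as $j\to\infty$. In particular, $C_m$ and $\partial_yC_m$ extend meromorphically to $\C$, locally uniformly in $y\geq y_0$.
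\end{proposition}

\begin{proof}
The forms with $a=0$ contribute $U_m$, since the error in \eqref{eq Poisson} consists of non-constant Fourier modes. By \eqref{eq square}, replacing $b$ by $b+2a$ amounts to replacing $x$ by $x+1$. After unfolding the integral and rescaling $x$, the forms with $a\neq0$ therefore contribute
\[
2y^{1-s}\sum_{a>0,\ N\mid a}\frac{r(a)}{a^s}\int_\R|(x+i)^2-\xi|^{-s}dx,\qquad \xi=\frac D{4a^2y^2},
\]
where $|\xi|\leq1/4$. By Lemma \ref{lem Z} this does not depend on $m$. With $\omega=1/(1+x^2)$ we have
\[
|(x+i)^2-\xi|^{-s}=\omega^s\big(1-2(1-2\omega)\,\omega\xi+(\omega\xi)^2\big)^{-s/2}=\sum_{j\geq0}p_j(\omega,s)\,\omega^{s+j}\xi^j
\]
for certain polynomials $p_j$. The zeros of $1-2(1-2\omega)X+X^2$ lie on the unit circle, so Cauchy's estimate gives $p_j=O(2^j)$, uniformly in $0\leq\omega\leq1$. Hence \eqref{eq const} holds with
\[
A_j(s)=2\,(D/4)^j\,Z(s+2j)\int_\R p_j(\omega,s)\,\omega^{s+j}dx.
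\]
The integral is a finite $\C[s]$-linear combination of $B(s+j),B(s+j+1),\dots$, so $A_j$ is meromorphic on $\C$. The integral converges for $\sigma>1/2-j$, and it is $O(2^j)$ once $\sigma+j\geq1$. This gives the remaining claims.
\end{proof}

\subsection{Continuation to $\C$}

Let $\calB$ be the Banach space of continuous functions on $Y$ that tend to $0$ at the cusps, with the supremum norm. We call a function on $Y$ smooth if its pullback to $\H$ is smooth.

\begin{lemma}\label{lem compact}
There is a compact operator $J$ on $\calB$ such that $J(\Delta_0+2)h=h$ for every smooth $h\in\calB$ with $\Delta_0h\in\calB$ whose constant terms vanish for $y\geq y_0+1$.
\end{lemma}

\begin{proof}
The function $g(r)=\frac1{2\pi}(\cosh(r)\log\coth(r/2)-1)$ satisfies $g''+\coth(r)g'=2g$, and $g'(r)\sim-1/(2\pi r)$ as $r\to0$. Thus $g(\dhyp(z,\,\cdot\,))$ is a fundamental solution of $\Delta_0+2$ on $\H$. Both $g$ and $g'$ are $O(e^{-2r})$ as $r\to\infty$, so they are integrable against the area element $\sinh(r)\,dr$. Consequently, for $h\in\calB$ the integral
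\[
Rh(z)=\int_\H g(\dhyp(z,z'))\,h(z')\,\frac{dx'dy'}{y'^2}
\]
defines a bounded Lipschitz function on $Y$, with bound and Lipschitz constant $O(\|h\|)$. If $h$ is smooth and $h$ and $\Delta_0h$ are bounded, then $R(\Delta_0+2)h=h$. To see this, multiply $g(r)$ by $1-\chi(r-r_0)$ and integrate by parts; the error is $O(e^{-r_0})$ as $r_0\to\infty$.

Let $Jh$ be obtained from $Rh$ by subtracting, in each cusp neighbourhood, $\chi(y-y_0-1)$ times the constant term of $Rh$. The asserted identity is then clear. The closed horocycle at height $y$ has length $1/y$, so $Jh(W_mz)=O(\|h\|/y)$ for $y\geq y_0+2$. The image of the unit ball under $J$ is thus bounded and equicontinuous, and it decays uniformly at the cusps. By the Arzel\`a--Ascoli theorem, $J$ is compact.
\end{proof}

We now remove from $F$ its singularities and its constant terms. For $D\geq0$ let $S=0$. For $D<0$ choose $\psi\in C_c^\infty((-y_0,y_0))$ equal to $1$ near $\pm\sqrt{|D|}$, and let
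\[
S(z,s)=\sum_{Q\in\calQ_{\beta,D}}\psi(Q_z)\,k_s(Q_z).
\]
This sum is locally finite, hence entire in $s$ for $z\notin H_{\beta,D}$. A definite form has $|Q_z|\geq|a|y$, so $S(W_mz,s)=0$ for $y\geq y_0$. Next, define $C$ on $Y$ by $C(W_mz,s)=\chi(y-y_0)C_m(y,s)$ for $y\geq y_0$, and by $C=0$ elsewhere. It is meromorphic in $s$ by Proposition \ref{prop const}. We write
\begin{equation}\label{eq split}
F=S+C+G.
\end{equation}

\begin{proposition}\label{prop cont}
The map $s\mapsto G(s)=G(\,\cdot\,,s)$ extends to a meromorphic function on $\C$ with values in $\calB$. Hence $F(z,s)$ extends meromorphically to $\C$ for every $z\in\H\setminus H_{\beta,D}$.
\end{proposition}

\begin{proof}
Let $\sigma>1$. If $D<0$, then $\psi(Q_z)=1$ near $z_Q$. So in all cases Lemma \ref{lem F} (1) and (2) show that $G(s)$ is smooth and lies in $\calB$. It is locally bounded in norm and holomorphic at each point $z$, hence holomorphic as a $\calB$-valued function. Its constant terms vanish for $y\geq y_0+1$.

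Since $\calD F=0$, we have $\calD G=-\calD S-\calD C$. We claim that the right-hand side extends to a $\calB$-valued meromorphic function $E(s)$ on $\C$. As $\calD k_s(Q_z)=0$, each term of $\calD S$ vanishes wherever $\psi(Q_z)$ is locally constant, and in particular near $z_Q$. So $\calD S$ is smooth, entire in $s$, and supported in a fixed compact subset of $Y$. Likewise $\calD C_m=0$, so that
\[
\calD C(W_mz,s)=-y^2\big(\chi''(y-y_0)\,C_m(y,s)+2\chi'(y-y_0)\,\partial_yC_m(y,s)\big).
\]
This is supported in $y_0\leq y\leq y_0+1$, and it is meromorphic by Proposition \ref{prop const}. The claim follows.

Applying $J$ to the equation $\calD G=E$, we obtain for $\sigma>1$ that
\begin{equation}\label{eq Fredholm}
\big(1-(2+s-s^2)J\big)\,G(s)=J\big(Ds^2G(s+2)+E(s)\big).
\end{equation}
The Riesz--Schauder theorem states that, for a compact operator $J$ on a Banach space, $(1-\lambda J)^{-1}$ is a meromorphic function of $\lambda\in\C$. So if $G$ is meromorphic on a half-plane $\sigma>\sigma'$ with $\sigma'\leq1$, then solving \eqref{eq Fredholm} for $G(s)$ extends it to $\sigma>\sigma'-2$. Induction finishes the proof.
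\end{proof}

\subsection{The expansion at $s=0$}

For $z'\in H_{\beta,D}$ let $\kappa$ be the number of $Q\in\calQ_{\beta,D}$ with $z_Q=z'$. A form of discriminant $D$ is determined up to sign by its root, so $\kappa=2$ if $\beta=-\beta$ and $\kappa=1$ otherwise.

\begin{proposition}\label{prop zero}
The function $F(z,s)$ is holomorphic at $s=0$, with value $-\delta$. The expansion \eqref{eq Laurent} holds with a real valued, $\Gamma_0(N)$-invariant function $\calK$ which has the following properties.
\begin{enumerate}
\item The function $\calK-\delta\log y$ is harmonic on $\H\setminus H_{\beta,D}$. For $z'\in H_{\beta,D}$ the function $\calK(z)+\kappa\log|z-z'|$ extends harmonically across $z'$.
\item There is a real number $\alpha$, independent of $m$, such that
\[
\calK(W_mz)=\alpha y+o(1)+\begin{cases}
\log y,&\text{if $D=0$},\\
-\pi n\nu_m\,y,&\text{if $D=n^2$ with $n>0$},\\
0,&\text{otherwise}.
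\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_k(z)$, $U_{m,k}(y)$ and $\alpha_k$ be the coefficients of $s^k$ in $F$, $U_m$ and $A_0$. By Propositions \ref{prop const} and \ref{prop cont} they vanish identically for all sufficiently negative $k$. By \eqref{eq U} we have $U_{m,k}=0$ for $k<0$, and $U_{m,0}=-\delta$. We make three observations.

First, the equation $\calD F=0$ persists under continuation, in the sense of distributions on $\H\setminus H_{\beta,D}$. Since $F(z,s+2)$ is holomorphic at $s=0$, we get
\[
\Delta_0F_k=F_{k-1}-F_{k-2}\qquad\text{for $k\leq1$}.
\]
Second, $k_s(Q_z)=1-s\log(|Q(z,1)|/y)+O(s^2)$. So by \eqref{eq split}, the functions $F_k$ with $k\leq0$ and $F_1+\kappa\log|z-z'|$ are bounded near each $z'\in H_{\beta,D}$. Third, on the disc $|s|\leq1/4$ the sum of the terms with $j\geq1$ in \eqref{eq const} is holomorphic and $O(y^{-3/4})$, and the Laurent coefficients of $G$ lie in $\calB$. Therefore
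\[
F(W_mz,s)=U_m(y,s)+A_0(s)y^{1-s}+o(1)
\]
holds coefficient by coefficient at $s=0$.

Now let $k\leq0$, and suppose that $F_j=0$ and $\alpha_j=0$ for all $j<k$. Then $F_k$ is harmonic on all of $\H$, by Weyl's lemma and the removability of isolated singularities of bounded harmonic functions. Further, $F_k(W_mz)=U_{m,k}+\alpha_ky+o(1)$, where $U_{m,k}$ is a constant independent of $m$. Lemma \ref{lem max} gives $F_k=U_{m,k}$ and $\alpha_k=0$. By induction, $F=-\delta+F_1s+O(s^2)$, where
\[
\Delta_0F_1=-\delta,\qquad F_1(W_mz)=U_{m,1}(y)+\alpha_1y+o(1).
\]
The function $F_1$ is real because $F$ is real for real $s$.

It remains to apply Lemma \ref{lem F} (4). For $D\neq0$ we get $\calK=F_1$, and $U_{m,1}=-\pi n\nu_my$ if $D=n^2$. For $D=0$ we get $\calK=2\zeta'(0)-F_1$ and $U_{m,1}=2\zeta'(0)-\log y$. Since $\Delta_0\log y=1$, both properties follow.
\end{proof}

\section{Eisenstein series as theta lifts}\label{sec lifts}

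To prove the main result, it remains to identify the lift with $F$.

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix $z\notin H_{\beta,D}$ and $s$ with $\sigma>3/4$. The function
\[
h(\tau)=v^{s+1/2}e(D\tau/4N)\,\langle\e_\beta,\Theta(\tau,z)\rangle
\]
has period $1$, and
\[
\int_0^1h(\tau)\,du=v^{s+1}\vartheta(v),\qquad\vartheta(v)=\sum_{Q\in\calQ_{\beta,D}}\exp\big(-\pi v(Q_z^2+D)/N\big).
\]
Here $\vartheta(v)-\delta$ decays exponentially as $v\to\infty$, because $Q_z^2+D>0$ for $Q\neq0$. Let $\Gamma_\infty=\pm\langle T\rangle$. Four cosets in the definition of $P_{\beta,D}$ lie over each coset in $\Gamma_\infty\backslash\SL_2(\Z)$. Since $\Theta$ is invariant and $\rho$ is unitary, we obtain
\[
\langle P_{\beta,D}(\tau,s),\Theta(\tau,z)\rangle v^{1/2}=2\sum_{M\in\Gamma_\infty\backslash\SL_2(\Z)}h(M\tau).
\]
For the same reasons $v^{1/4}\|\Theta(\tau,z)\|$ is $\SL_2(\Z)$-invariant, and on $\calF$ it is $O(v^{3/4})$. For $\tau\in\calF$ and $M\notin\Gamma_\infty$ the height $\Im(M\tau)$ is bounded. Hence the non-trivial cosets satisfy
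\[
\sum_{M\neq1}|h(M\tau)|\ll v^{3/4}\sum_{c\geq1}\sum_{d\in\Z}\Big(\frac v{|c\tau+d|^2}\Big)^{\sigma+1/4}\ll v^{3/2-\sigma}.
\]
So their contribution to the integral defining $\Phi$ converges absolutely for $\Re(t)>-1/4$, and in it we may put $t=0$ and unfold. Modulo translations, the sets $M\calF$ with $M\neq1$ together with $\calF_1$ tile the strip $0<v\leq1$. Thus
\[
\Phi(z,P_{\beta,D}(\,\cdot\,,s))=2\int_0^1v^{s-1}\vartheta(v)\,dv+2\CT_{t=0}\int_1^\infty v^{s-t-1}\vartheta(v)\,dv.
\]
The form $Q=0$, if present, contributes $2/s+2\CT_{t=0}(t-s)^{-1}=0$. In the other terms we can put $t=0$ and integrate termwise. This gives
\begin{equation}\label{eq unfolded}
\Phi(z,P_{\beta,D}(\,\cdot\,,s))=2\,\Gamma(s)\,(N/\pi)^s\,F(z,2s).
\end{equation}
Lemma \ref{lem F} (1) and (4) now yield the asserted regularity and the asserted identity, and Proposition \ref{prop cont} yields the continuation. By Proposition \ref{prop zero}, the right-hand side of \eqref{eq unfolded} is $-2\delta/s+O(1)$ at $s=0$.
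\end{proof}

\begin{remark}
In \cite[Theorem 4.3]{PSV} the identity is also recorded for $1/2<\sigma\leq3/4$, where $P_{\beta,D}$ has to be defined by continuation. We do not need this, but it follows quickly. Let $\tilde P(s)$ be the invariant function given on $\calF$ by
\[
P_{\beta,D}(\tau,s)-\chi(v-1)v^se(D\tau/4N)(\e_\beta+\e_{-\beta}).
\]
For $\sigma>3/4$ it is $O(v^{1/2-\sigma})$, hence square-integrable. With $\Delta_{1/2}=-v^2(\partial_u^2+\partial_v^2)+\frac{iv}2(\partial_u+i\partial_v)$, termwise differentiation gives
\[
\big(\Delta_{1/2}-s(\tfrac12-s)\big)\tilde P(s)=\frac{\pi Ds}N\tilde P(s+1)+\tilde E(s),
\]
where $\tilde E$ is entire and is supported in $1\leq v\leq2$ on $\calF$. The operator $\Delta_{1/2}$ is essentially self-adjoint and non-negative \cite{Roe}, and $s(\frac12-s)\notin[0,\infty)$ for $\sigma>1/2$. So $\tilde P$ extends to a holomorphic $L^2$-valued function on $\sigma>1/2$.

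Since $\Theta-v^{1/2}\e_0$ decays exponentially, the only part of the lift whose holomorphy is now in doubt is $\int_2^\infty b(v,s)v^{-1-t}dv$, where $b=\int_0^1\langle\tilde P,\e_0\rangle\,du$. For $v\geq2$ the equation above gives $-v^2b''-\frac12vb'-s(\frac12-s)b=O(v^{-1/2-\sigma})$. By variation of constants,
\[
b(v,s)=b_1(s)v^s+b_2(s)v^{1/2-s}+O(v^{-1/2-\sigma})
\]
with $b_1,b_2$ holomorphic. As $b_1$ vanishes for $\sigma>3/4$, it vanishes identically. Hence the lift exists and is holomorphic for $\sigma>1/2$, and \eqref{eq unfolded} holds there.
\end{remark}

\section{Kronecker limit formulas}\label{sec KLF}

By Lemma \ref{lem max}, at most one $\Gamma_0(N)$-invariant function has properties (1) and (2) of Proposition \ref{prop zero}, even if $\alpha$ is not prescribed. So for $D\geq0$ it suffices to check that the asserted formulas have these properties.

The characters of the group of divisors of $N$ are $\eps_d(m)=\mu((m,d))$ for $d\mid N$. We put
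\[
\ell(z)=\log\big(y^{1/4}|\eta(z)|\big)=\tfrac14\log y-\tfrac\pi{12}y+o(1),\qquad\ell_d(z)=\sum_{m\mid N}\eps_d(m)\,\ell(mz).
\]
The function $\ell$ is $\SL_2(\Z)$-invariant, so $\ell_d$ is $\Gamma_0(N)$-invariant.

\begin{lemma}\label{lem eta}
For all $d,m\mid N$ we have $\ell_d(W_mz)=\eps_d(m)\,\ell_d(z)$.
\end{lemma}

\begin{proof}
For $l\mid N$ the matrix
\[
\pmat{l&0\\0&1}\pmat{mn_1&n_2\\Nn_3&mn_4}\pmat{l\star m&0\\0&1}^{-1}=\pmat{(l,m)^2n_1&ln_2\\Nn_3/(l\star m)&mn_4}
\]
is $(l,m)$ times an element of $\SL_2(\Z)$. Hence $\ell(l\cdot W_mz)=\ell((l\star m)z)$. Now multiply by $\eps_d(l)$ and sum over $l$.
\end{proof}

\subsection{The parabolic case}

\begin{proof}[Proof of Theorem \ref{thm par}]
The asserted function differs from $4\ell_1/\sigma_0(N)$ by a constant, so it is invariant under $\Gamma_0(N)$ and under all $W_m$. It is the sum of $\log y$ and a harmonic function, and it equals $\log y-\frac{\pi\sigma_1(N)}{3\sigma_0(N)}y+o(1)$. Hence it is $\calK$.
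\end{proof}

\subsection{The hyperbolic case}

\begin{proof}[Proof of Theorem \ref{thm hyp}]
If $D$ is not a square, the zero function has the required properties. Let $D=n^2$. The squarefree number $N$ divides $\frac{\beta+n}2\cdot\frac{\beta-n}2$, so there is indeed an $f\mid N$ with $w_fn=\beta$. For $l\mid N$ we have $w_ln=n$ exactly if $l\mid n$, and $w_ln=-n$ exactly if $N/l=N\star l$ divides $n$. By the orthogonality of characters, the indicator function of the subgroup $\{l: l\mid(n,N)\}$ is $\sigma_0(N')^{-1}\sum_{d\mid N'}\eps_d$. Evaluating it at $m\star f$ and at $N\star m\star f$, and using $\eps_d(N)=\mu(d)$, we find
\begin{equation}\label{eq nu}
\nu_m=\frac2{\sigma_0(N')}\sum_{d\mid N',\ \mu(d)=1}\eps_d(f)\,\eps_d(m).
\end{equation}

Let $d>1$ and $\mu(d)=1$. Then
\[
\sum_{m\mid N}\eps_d(m)m^s=\prod_{p\mid d}(1-p^s)\prod_{p\mid N/d}(1+p^s)
\]
vanishes at least to second order at $s=0$, and it equals $\varphi(d)\sigma_1(N/d)$ at $s=1$. It follows that $\ell_d(z)=\log\prod_{m\mid N}|\eta(mz)|^{\eps_d(m)}$, which is harmonic, and by Lemma \ref{lem eta} that
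\[
\ell_d(W_mz)=-\frac\pi{12}\,\eps_d(m)\,\varphi(d)\sigma_1(N/d)\,y+o(1).
\]
The value at $W_mz$ of the function in the theorem is therefore
\[
-\frac{2\pi n}{\sigma_0(N')}\sum_{\substack{d\mid N',\ d>1\\\mu(d)=1}}\eps_d(f)\eps_d(m)\,y+o(1)=\frac{2\pi n}{\sigma_0(N')}\,y-\pi n\nu_m\,y+o(1),
\]
so this function is $\calK$. If $N'$ is $1$ or a prime, the sum over $d$ is empty. Otherwise \eqref{eq nu} involves a non-trivial character, so $\nu_m$ depends on $m$ and $\calK\neq0$.
\end{proof}

\subsection{The elliptic case}

\begin{proof}[Proof of Theorem \ref{thm ell}]
By Proposition \ref{prop zero}, the function $-2\partial_z\calK$ is meromorphic on $\H$, with simple poles of residue $\kappa$ at the points of $H_{\beta,D}$. Integrating and exponentiating, we obtain a holomorphic function $\Psi$ on $\H$ with $|\Psi|=e^{-\calK}$. It has the zeros required in (1). As $|\Psi|$ is $\Gamma_0(N)$-invariant, $\Psi$ transforms with a unitary character.

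Let $\varrho=\alpha/2\pi$. The function $\Psi(W_mz)e(-\varrho z)$ is multiplied by some $e(\theta)$, with $0\leq\theta<1$, under $z\mapsto z+1$. So it is $e(\theta z)$ times a Laurent series in $e(z)$. By Proposition \ref{prop zero} (2) its absolute value tends to $1$. This forces $\theta=0$, and it forces the Laurent series to be a power series whose constant term has absolute value $1$. Thus $\Psi$ has order $\varrho$ at every cusp, and after multiplying by a constant of absolute value $1$ we have (3). The residue theorem for $d\Psi/\Psi$ on the compactification of $Y$ reads
\[
\sigma_0(N)\varrho+H_N(\beta,D)=0,
\]
which is (2). Finally, the quotient of two forms satisfying (1)--(3) has an absolute value that is continuous on the compactification. By the maximum principle the quotient is constant, and by (3) it is $1$.
\end{proof}

\begin{remark}
Suppose that the group $\Gamma_0^*(N)$ generated by $\Gamma_0(N)$ and the $W_m$ has genus $0$, with Hauptmodul $j_N^*=e(-z)+O(e(z))$. For $D<0$ we then have
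\begin{equation}\label{eq Hauptmodul}
\frac1{\sigma_0(N)}\sum_{m\mid N}\calK(W_mz)=-\frac1{\sigma_0(N)}\sum_{Q\in\calQ_{\beta,D}/\Gamma_0(N)}\frac2{|\Gamma_0(N)_Q|}\log|j_N^*(z)-j_N^*(z_Q)|.
\end{equation}
Indeed, the divisor of $j_N^*-j_N^*(z_Q)$ on $\H$ is $\sum_{M\in\Gamma_0^*(N)/\{\pm1\}}(Mz_Q)$. So the two sides have the same singularities, and Lemma \ref{lem max} applies to their difference.

If $N/(\beta,N)$ is $1$ or a prime, then $w_m\beta=\pm\beta$ for all $m$, and the left-hand side of \eqref{eq Hauptmodul} is $\calK(z)$. This gives the formula of \cite[Theorem 1.5]{PSV}. The arXiv version states that formula without a condition on $\beta$, but some condition is needed. For $N=6$, $\beta=1$ and $D=-23$ we have $w_3\beta=5$. Hence the right-hand side of \eqref{eq Hauptmodul} is singular at the root of $[6,5,2]$, whereas $\calK$ is harmonic there.
\end{remark}

\begin{thebibliography}{JKvP10}

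\bibitem[BL24]{BL}
Joseph Bernstein and Erez Lapid.
\newblock On the meromorphic continuation of Eisenstein series.
\newblock {\em J. Amer. Math. Soc.}, 37, 2024. \texttt{arXiv:1911.02342}.

\bibitem[Bor98]{Bor}
Richard~E. Borcherds.
\newblock Automorphic forms with singularities on Grassmannians.
\newblock {\em Invent. Math.}, 132(3):491--562, 1998.

\bibitem[Bru02]{Bru}
Jan~H. Bruinier.
\newblock {\em Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}.
\newblock Lecture Notes in Mathematics 1780, Springer, 2002.

\bibitem[CdV81]{CdV}
Yves Colin de Verdi\`ere.
\newblock Une nouvelle d\'emonstration du prolongement m\'eromorphe des s\'eries d'Eisenstein.
\newblock {\em C. R. Acad. Sci. Paris}, 293:361--363, 1981.

\bibitem[GKZ87]{GKZ}
Benedict Gross, Winfried Kohnen, and Don Zagier.
\newblock Heegner points and derivatives of $L$-series. II.
\newblock {\em Math. Ann.}, 278:497--562, 1987.

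\bibitem[GS83]{GS}
Dorian Goldfeld and Peter Sarnak.
\newblock Sums of Kloosterman sums.
\newblock {\em Invent. Math.}, 71(2):243--250, 1983.

\bibitem[JKvP10]{JKvP}
Jay Jorgenson, J\"urg Kramer, and Anna-Maria von Pippich.
\newblock On the spectral expansion of hyperbolic Eisenstein series.
\newblock {\em Math. Ann.}, 346(4):931--947, 2010.

\bibitem[JvPS16]{JvPS}
Jay Jorgenson, Anna-Maria von Pippich, and Lejla Smajlovi\'c.
\newblock On the wave representation of hyperbolic, elliptic, and parabolic Eisenstein series.
\newblock {\em Adv. Math.}, 288:887--921, 2016.

\bibitem[Mon20]{Mono}
Andreas Mono.
\newblock Eisenstein series of even weight $k\geq2$ and integral binary quadratic forms.
\newblock \texttt{arXiv:2010.10974}, 2020.

\bibitem[PSV21]{PSV}
Anna-Maria von Pippich, Markus Schwagenscheidt, and Fabian V\"olz.
\newblock Kronecker limit formulas for parabolic, hyperbolic and elliptic Eisenstein series via Borcherds products.
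\newblock {\em J. Number Theory}, 225, 2021. Theorem numbers refer to \texttt{arXiv:1702.06507} (2017).

\bibitem[Roe66]{Roe}
Walter Roelcke.
\newblock Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene, I.
\newblock {\em Math. Ann.}, 167:292--337, 1966.

\bibitem[Sel65]{Sel}
Atle Selberg.
\newblock On the estimation of Fourier coefficients of modular forms.
\newblock In {\em Proc. Sympos. Pure Math. 8}, pages 1--15. Amer. Math. Soc., 1965.

\bibitem[V\"ol18]{Voelz}
Fabian V\"olz.
\newblock {\em Realizing hyperbolic and elliptic Eisenstein series as regularized theta lifts}.
\newblock PhD thesis, Technische Universit\"at Darmstadt, 2018.

\bibitem[vP16]{vP}
Anna-Maria von Pippich.
\newblock A Kronecker limit type formula for elliptic Eisenstein series.
\newblock \texttt{arXiv:1604.00811}, 2016.

\bibitem[Zag77]{Zag}
Don Zagier.
\newblock Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields.
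\newblock In {\em Modular functions of one variable VI}, Lecture Notes in Mathematics 627, pages 105--169. Springer, 1977.

\end{thebibliography}

\end{document}
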